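\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\pen}{\operatorname{pen}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fpre}{\hat f_1^{\mathrm{(pre)}}}
\newcommand{\fora}{\hat f_1^{\mathrm{(oracle,pre)}}}
\newcommand{\finit}{\hat f_{-1}^{\mathrm{(init)}}}

\begin{document}
\title[Oracle equivalence in sparse additive models]{A short proof of oracle equivalence in sparse high-dimensional additive models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the estimation of $f_1$ in a sparse additive model $Y=f_1(X_1)+\dots+f_q(X_q)+\epsilon$ with many components. Gregory, Mammen and Wahl showed that a debiased group Lasso estimator of $f_1$ is uniformly close to the least-squares estimator of an oracle who knows $f_2,\dots,f_q$. We give a short and complete proof of their finite-sample bound. The main step is an identity that controls the Gram matrix of the auxiliary Lasso fits without any bound on their estimation error. All sampling properties of the design come from one application of the matrix Bernstein inequality. The proof also shows that the compatibility conditions for the auxiliary regressions can be dropped, and that their sparsity can be replaced by an $\ell_1$ bound.
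\end{abstract}
\maketitle

\section{Introduction}

In this paper we give a simpler proof of the main result of Gregory, Mammen and Wahl \cite[Theorem 2]{GMW}. That result compares two estimators of one component of a high-dimensional additive model. The first is computed from the data by debiasing a group Lasso fit. The second is a piecewise polynomial least-squares fit that uses the true values of all other components. The result bounds the largest difference between the two at the design points. Such a bound survives a second smoothing step whenever the smoother is Lipschitz in the supremum norm, and this is how \cite{GMW} carries classical smoothing theory over to the additive model.

To fix notation, let $(X^i,Y^i)$, $i=1,\dots,n$, be an i.i.d.\ sample from
\[
Y=f(X)+\epsilon,\qquad f(X)=\sum_{j=1}^q f_j(X_j),
\]
where $X\in[0,1]^q$, the error $\epsilon\sim N(0,\sigma^2)$ is independent of $X$, and $\E f_j(X_j)=0$ for $j\ge2$. Put $f_{-1}=f_2+\dots+f_q$. The oracle observes $Z^i=f_1(X_1^i)+\epsilon^i$. Throughout, $n,q\ge2$ and $\sigma>0$.

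For fixed $q$, comparison with the oracle through an undersmoothed pilot estimator was developed in \cite{HKM}. Debiasing of the Lasso in linear models is due to \cite{ZZ,GBRD,JM}, and \cite{MZ} treats groups of coefficients. Other approaches to inference in high-dimensional additive models give confidence bands \cite{LKL,BKKS} or confidence intervals for a derivative \cite{GYZ}. These papers study different estimators, and we know of no proof of the theorem of \cite{GMW} other than the original one.

The estimator requires a group Lasso regression of each basis function in $X_1$ on the other covariates, and most of the original proof concerns these auxiliary regressions. It transfers a compatibility condition to the sample and proves an oracle inequality for each of them. It then compares the Gram matrix of the fits with its population version in three stages, passing through sparse approximations. The required events are handled by symmetrization, contraction, Talagrand's inequality, Bernstein's inequality and a matrix deviation inequality.

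Our observation is that the estimation error of the auxiliary fits is never needed. The Lasso residual and the population residual are both nearly orthogonal, in the sample, to every nuisance direction. Testing the two residuals against the fits gives the Gram matrix directly; this is identity \eqref{identity} below. The auxiliary oracle inequalities, their compatibility conditions and the three-stage comparison all disappear. What remains to be known about the design is a single event. Apart from Gaussian tail bounds, the only probabilistic result we quote is the matrix Bernstein inequality.

Several ingredients have precedents. The near-orthogonality of Lasso residuals is the basis of \cite{ZZ,GBRD}. The closest antecedent of our $\ell_1$ condition is van de Geer \cite{vdG}, who uses one in place of sparsity of the nodewise regression for a scalar parameter in a Gaussian linear model. Entrywise estimates are derived from near-orthogonality and an $\ell_1$ bound in the work of Cai, Liu and Luo \cite{CLL} on precision matrices. The matrix Bernstein inequality is applied to sieve Gram matrices in \cite{CC}. Our treatment of the initial estimator is the usual one \cite{BRT,MGB}. The reduction in Section \ref{sec:general} and the use of a local basis follow \cite{GMW}. We prove all these steps, so that no result of \cite{GMW} is assumed.

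Section \ref{sec:general} gives a bound for a fixed design. Section \ref{sec:additive} defines the estimator and states the theorem of \cite{GMW}, together with the stronger form that our argument yields. Section \ref{sec:proofs} contains the proofs.

\section{A bound for general presmoothers}\label{sec:general}

In this section the design is fixed. We use the same symbol for a function and for the vector of its values at $X^1,\dots,X^n$, so that $Y=f_1+f_{-1}+\epsilon$ and $Z=f_1+\epsilon$ in $\R^n$. We write
\[
\langle y,y'\rangle_n=\frac1n\sum_{i=1}^n y_iy_i',\qquad \|y\|_n^2=\langle y,y\rangle_n,\qquad \|y\|_{n,\infty}=\max_i|y_i|.
\]
Let $\hat\Pi_1$ be the orthogonal projection onto a subspace $V_1\subseteq\R^n$, let $\hat\Pi_{-1}:V_1\to\R^n$ be a nonrandom linear map, and put $A=(\hat\Pi_{-1}\hat\Pi_1)^T$. Given any estimator $\finit$ of $f_{-1}$, the two presmoothers are
\begin{equation}\label{defpre}
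\fpre=(I-A)^{-1}(\hat\Pi_1-A)(Y-\finit),\qquad \fora=\hat\Pi_1Z.
\end{equation}
We need two conditions, with constants $0\le\rho_1<1$ and $\kappa>0$:
\begin{itemize}
\item[(A1)] $\|\hat\Pi_{-1}g\|_n\le\rho_1\|g\|_n$ for $g\in V_1$;
\item[(A2)] $\|Ay\|_{n,\infty}\le\kappa\|y\|_n$ for $y\in\R^n$.
\end{itemize}

\begin{thm}\label{thm:general}
Assume (A1) and (A2), and let $K=\kappa/(1-\rho_1)$ and $0<\delta<1$. Then $I-A$ is invertible. With probability at least $1-\delta$, for all $g_1\in V_1$ and $g_{-1}\in\R^n$,
\begin{align*}
&\|\fpre-\fora\|_{n,\infty}\\
&\le K\bigg(\sigma\sqrt{\frac{2\log(2n/\delta)}{n}}+\|f_1-g_1\|_n+\|f_{-1}-g_{-1}\|_n\bigg)\\
&\quad+(1+K)\Big(\|\hat\Pi_1(f_{-1}-g_{-1})\|_{n,\infty}+\|(\hat\Pi_1-A)(\finit-g_{-1})\|_{n,\infty}\Big).
\end{align*}
\end{thm}

This contains \cite[Theorem 1]{GMW}, whose two further conditions are bounds on the last two norms.

\section{The debiased group Lasso presmoother}\label{sec:additive}

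\subsection{The sieve spaces}
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $L^2(\PP^X)$. Divide $[0,1]$ into $m_j$ cells of equal length, and let $B_j$ consist of the functions of $x_j$ that are polynomials of degree at most $t_j$ on each cell. The pair $(m_j,t_j)$ is the same for all $j\ge2$, and $t=\max(t_1,t_2)$. Set
\[
P_1=B_1,\qquad P_j=\{g\in B_j:\E g(X_j)=0\},\quad j\ge2,
\]
with dimensions $d_j\ge1$ and $d=\max_jd_j$. Let $b_1,\dots,b_{d_1}$ be the basis of $P_1$ formed by the Legendre polynomials on the individual cells, normalized in $L^2[0,1]$. Each $b_k$ is supported on one cell, and each cell carries $t_1+1$ of them. We write $\Pi_J$ for the orthogonal projection of $L^2(\PP^X)$ onto $\sum_{j\in J}P_j$, and $\Pi_{-1}=\Pi_{\{2,\dots,q\}}$.

Let $\cP=P_1\times\dots\times P_q$ and $\cP_{-1}=\{u\in\cP:u_1=0\}$. For a tuple $u\in\cP$ put
\[
\pen(u)=\sum_{j=1}^q\|u_j\|,\qquad \pen_n(u)=\sum_{j=1}^q\|u_j\|_n.
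\]
When a tuple $u$ is used as a function, it stands for $\sum_ju_j$. The tuple $u_J$ agrees with $u$ on $J$ and is zero elsewhere. An element of $P_j$ is regarded as a tuple with one entry.

\subsection{The initial estimator and the relaxed projection}
For tuning parameters $\lambda,\eta>0$ and $k=1,\dots,d_1$, choose
\begin{align}
\hat f^L&\in\operatorname*{argmin}_{u\in\cP}\big\{\|Y-u\|_n^2+2\lambda\pen_n(u)\big\},\label{lasso}\\
\hat h_k&\in\operatorname*{argmin}_{u\in\cP_{-1}}\big\{\|b_k-u\|_n^2+2\eta\pen_n(u)\big\}.\label{nodewise}
\end{align}
In \eqref{defpre}, let $V_1$ be the space of value vectors of functions in $P_1$, and take
\[
\finit=\sum_{j=2}^q\hat f_j^L,\qquad \hat\Pi_{-1}\Big(\sum_k\alpha_kb_k\Big)=\sum_k\alpha_k\hat h_k.
\]
The theorems below include the assertion that $\fpre$ is well defined on the event in question.

\subsection{Assumptions}
The following are the assumptions of \cite{GMW}, with two clauses that we do not need omitted from (B3) and (B4). The sparsity levels $s_0,s_1$ are positive integers.
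\begin{itemize}
\item[(B1)] For some $c_1>0$, every $X_j$ has a density with values in $[c_1,1/c_1]$, and every pair $(X_1,X_j)$, $j\ge2$, has a density bounded by $1/c_1$.
\item[(B2)] For some $\rho_0\in[0,1)$, all $g\in P_1$ satisfy $\|\Pi_{-1}g\|\le\rho_0\|g\|$.
\item[(B3)] There are a set $J_0\ni1$ with $|J_0|\le s_0$, a tuple $g^*\in\cP$ supported on $J_0$, and constants $C_0,r_1,r_2>0$ such that
\[
\|f_1-g_1^*\|_\infty\le C_0d_1^{-r_1},\qquad \|f-g^*\|_\infty\le\gamma:=C_0(d_1^{-r_1}+s_0d_2^{-r_2}).
\]
\item[(B4)] For every $k$ there are $J_k\subseteq\{2,\dots,q\}$ with $|J_k|\le s_1$ and $p\in\cP_{-1}$ such that $\Pi_{J_k}b_k-\Pi_{-1}b_k=p$ and $\pen(p)\le C_1\sqrt{s_1d/n}$.
\item[(B5)] For some $\phi\in(0,1]$, we have $\phi^2\sum_{j\in J_0}\|u_j\|^2\le\|u\|^2$ whenever $u\in\cP$ and $\pen(u)\le8\sqrt3\pen(u_{J_0})$.
\item[(B6)] For $k=1,\dots,d_1$, (B5) also holds with $(J_k,\cP_{-1})$ in place of $(J_0,\cP)$.
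\end{itemize}
Let $\psi$ be the largest number in $[0,1]$ such that $\psi^2\sum_j\|u_j\|^2\le\|u\|^2$ for all tuples supported on one of $J_1,\dots,J_{d_1}$. Assumption (B6) gives $\psi\ge\phi>0$, and we use it only to know that $\psi>0$.

The proof itself works with the following condition in place of (B4) and (B6).
\begin{itemize}
\item[(H)] For some $H\ge1$, each $\Pi_{-1}b_k$ is represented by a tuple $h_k\in\cP_{-1}$ with $\pen(h_k)\le H/\sqrt{d_1}$.
\end{itemize}

\subsection{The bound for the presmoother}
Fix $a\ge1$ and put
\begin{equation}\label{lambda}
L=a\log n+\log q,\qquad \lambda=2\sigma\sqrt{\frac dn}+2\sigma\sqrt{\frac{2L}n}.
\end{equation}
Below, $C_*\ge1$ is a constant depending only on $t$ and $c_1$, which is fixed in the proof of Proposition \ref{prop:events}. The main theorem of \cite{GMW} reads as follows.

\begin{thm}[Gregory, Mammen and Wahl]\label{thm:GMW}
Assume (B1)--(B6), take $\lambda$ from \eqref{lambda}, and let
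\[
\eta=C_\eta\bigg(\sqrt{\frac{dL}n}+\frac{\sqrt{s_1}\,dL}{\psi n}\bigg)
\]
with a constant $C_\eta\ge C_*$. There are $c,C>0$, depending only on $t,c_1,C_0,C_1$ and $C_\eta$, such that the conditions
\begin{equation}\label{growth}
\begin{aligned}
s_1\sqrt{d(d_1+s_1)L/n}&\le c(1-\rho_0)^2\psi^2\phi,\\
(s_0+s_1)\sqrt{d(d+L)/n}&\le c\phi^2
\end{aligned}
\end{equation}
imply $\|\fpre-\fora\|_{n,\infty}\le\Delta_n$ with probability at least $1-2n^{-a}$, where
\begin{align*}
\Delta_n&=\frac{C}{(1-\rho_0)\psi\phi^2}\bigg[\sigma\sqrt{\frac{s_1a\log n}{n}}+s_1d_1^{-r_1}+s_1s_0d_2^{-r_2}\\
&\qquad+\sigma^{-1}\sqrt{d_1s_1L}\,(d_1^{-2r_1}+s_0^2d_2^{-2r_2})+\frac{\sigma s_0\sqrt{s_1d_1d(d+L)L}}{n}\bigg].
\end{align*}
\end{thm}

We obtain it as the case $H=Cs_1/\psi^2$ of the next statement.

\begin{thm}\label{thm:H}
Assume (B1)--(B3), (B5) and (H), and take $\lambda$ from \eqref{lambda}. There are $c,C>0$, depending only on $t$ and $c_1$, such that if
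\begin{equation}\label{cond}
\eta\ge C_*\sqrt{dL/n},\qquad H\sqrt{d_1}\,\eta\le c(1-\rho_0),\qquad s_0\eta\le c\phi^2,
\end{equation}
then, with probability at least $1-2n^{-a}$,
\begin{multline*}
\|\fpre-\fora\|_{n,\infty}\\
\le\frac{C\sqrt H}{1-\rho_0}\bigg[\sigma\sqrt{\frac{a\log n}{n}}+\gamma+\sqrt{d_1}\,\eta\Big(\frac{\gamma^2}{\lambda}+\frac{s_0\lambda}{\phi^2}\Big)\bigg].
\end{multline*}
\end{thm}

The deduction in Section \ref{sec:deduce} improves Theorem \ref{thm:GMW} in three ways. Assumption (B6) can be replaced by $\psi>0$. The factor $s_1$ in the second and third terms of $\Delta_n$ can be replaced by $\sqrt{s_1}$. Finally, \eqref{growth} can be weakened to
\begin{equation}\label{weak}
s_1\sqrt{dd_1L/n}\le c(1-\rho_0)\psi^2,\qquad s_0\sqrt{dL/n}\le c\phi^2.
\end{equation}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:general}}
By (A1), $\|A\|_{\op}\le\rho_1$. Hence $I-A$ is invertible, and its inverse has norm at most $1/(1-\rho_1)$. Write $(I-A)^{-1}=I+R$, where $R=A(I-A)^{-1}=(I-A)^{-1}A$. By (A2),
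\begin{equation}\label{R}
\|Ry\|_{n,\infty}\le K\|y\|_n,\qquad y\in\R^n.
\end{equation}
Let $D=\fpre-\fora$, $e=f_{-1}-g_{-1}$ and $w=\hat\Pi_1e-(\hat\Pi_1-A)(\finit-g_{-1})$. From \eqref{defpre} we get $(I-A)D=w-A[(I-\hat\Pi_1)Z+e]$, and therefore
\[
D=(I+R)w-R\big[(I-\hat\Pi_1)(f_1-g_1)+e\big]-R(I-\hat\Pi_1)\epsilon.
\]
We bound the first two terms by \eqref{R}. The same inequality shows that each row of $R(I-\hat\Pi_1)$ has Euclidean norm at most $K/\sqrt n$. So the $n$ entries of the last term are centered Gaussian variables with variance at most $\sigma^2K^2/n$, and a union bound finishes the proof.\qed

\subsection{Properties of the sieve}
From here through Section \ref{sec:end} we work under the assumptions of Theorem \ref{thm:H}. The letter $C$ denotes constants that depend only on $t$ and $c_1$. We take $c\le1/96$. Since $L\ge1$, condition \eqref{cond} gives $d\le n$ and $\eta\le H\sqrt{d_1}\,\eta\le1$.

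\begin{lemma}
We have
\begin{align}
\|g\|_\infty&\le C\sqrt{d_j}\,\|g\|, &&g\in P_j,\label{sup}\\
c_1\|\alpha\|_2^2\le\Big\|\sum_k\alpha_kb_k\Big\|^2&\le c_1^{-1}\|\alpha\|_2^2, &&\alpha\in\R^{d_1},\label{coef}\\
|\langle b_k,u\rangle|&\le Cd_1^{-1/2}\pen(u), &&u\in\cP_{-1}.\label{smooth}
\end{align}
\end{lemma}

\begin{proof}
The normalized Legendre polynomial of degree $l$ on a cell is bounded by $\sqrt{(2l+1)m_j}$. Thus $\|g\|_\infty^2\le(t+1)^2m_j\int_0^1g^2$, and \eqref{sup} follows from (B1) and $m_j\le2d_j$. Orthonormality in $L^2[0,1]$ and (B1) give \eqref{coef}. For $j\ge2$, the bound on the joint density gives
\[
|\langle b_k,u_j\rangle|\le c_1^{-1}\int_0^1|b_k|\int_0^1|u_j|\le c_1^{-3/2}m_1^{-1/2}\|u_j\|.
\]
Summing over $j$ and using $d_1=(t_1+1)m_1$ yields \eqref{smooth}.
\end{proof}

\subsection{The two events}
Let $\cE_\lambda$ be the event that
\begin{equation}\label{noise}
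2|\langle\epsilon,u\rangle_n|\le\lambda\pen_n(u),\qquad u\in\cP.
\end{equation}
Let $\cE_\eta$ be the event, depending only on the design, that
\begin{align}
|\langle u,v\rangle_n-\langle u,v\rangle|&\le\tfrac14\eta\pen(u)\pen(v), &&u,v\in\cP,\label{gram}\\
|\langle b_k-h_k,u\rangle_n|&\le\tfrac14\eta\pen(u), &&u\in\cP_{-1},\ k\le d_1.\label{score}
\end{align}
A special case of \eqref{gram} is
\begin{equation}\label{norms}
\tfrac34\|g\|^2\le(1-\tfrac14\eta)\|g\|^2\le\|g\|_n^2\le\tfrac54\|g\|^2,\qquad g\in P_j.
\end{equation}
So on $\cE_\eta$ the norms $\pen$ and $\pen_n$ differ by a factor of at most $2$. Moreover, a function in $P_1$ is determined by its value vector, so that $\hat\Pi_{-1}$ is well defined on $V_1$.

\begin{proposition}\label{prop:events}
We have $\PP(\cE_\lambda^c)\le n^{-a}$ and $\PP(\cE_\eta^c)\le n^{-a}/2$.
\end{proposition}

\begin{proof}
A standard normal vector in dimension at most $d$ has Euclidean norm greater than $\sqrt d+\sqrt{2L}$ with probability at most $e^{-L}$; see \cite[Theorem 5.6]{BLM}. Conditionally on the design, apply this to the projections of $\epsilon/\sigma$ onto the spaces of value vectors of $P_1,\dots,P_q$. Except with probability $qe^{-L}=n^{-a}$, all $q$ projections of $\epsilon$ have empirical norm at most $\lambda/2$. This implies \eqref{noise}.

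For $\cE_\eta$ we use the matrix Bernstein inequality \cite[Theorem 1.6]{Tropp}, which after centering takes the following form. Let $W$ be a random matrix with at most $d$ rows and at most $d$ columns. Suppose that $\|W\|_{\op}\le M$ and that $\E WW^T$ and $\E W^TW$ have operator norm at most $\nu$. Then the mean $\overline W$ of $n$ independent copies satisfies
\begin{equation}\label{bernstein}
\PP\big(\|\overline W-\E W\|_{\op}\ge x\big)\le2d\exp\Big(-\frac{nx^2}{2\nu+4Mx/3}\Big),\qquad x>0.
\end{equation}

Let $\Phi_j$ be the column vector of an $L^2(\PP^X)$-orthonormal basis of $P_j$, evaluated at $X$. Then $\E\Phi_j\Phi_j^T=I$, and $\|\Phi_j\|_2^2\le Cd$ by \eqref{sup}. Consider the matrices
\[
\Phi_j\Phi_l^T\quad(1\le j,l\le q),\qquad (b_k-h_k)(X)\,\Phi_j\quad(k\le d_1,\ j\ge2).
\]
There are at most $2q^2n$ of them. Those of the second kind have mean zero, since $b_k-h_k$ is orthogonal to $P_j$. We have $\|b_k-h_k\|\le\|b_k\|\le C$, and $\|b_k-h_k\|_\infty\le CH\sqrt d$ by \eqref{sup} and (H). Hence $\nu=Cd$ and $M=CHd$ are admissible for both kinds. Take $x=\eta/4$. As $H\eta\le1$, the fraction in \eqref{bernstein} is at least $n\eta^2/(Cd)$, which is at least $4L$ once $C_*$ is large enough. Thus all the sample means are within $\eta/4$ of their expectations, except with probability
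\[
4q^2n^2e^{-4L}\le n^{2-4a}\le n^{-a}/2.
\]
Summing over the entries of $u$ and $v$ gives \eqref{gram} and \eqref{score}.
\end{proof}

\subsection{The initial estimator}

\begin{proposition}\label{prop:lasso}
On $\cE_\lambda\cap\cE_\eta$,
\[
\pen_n(\hat f^L-g^*)\le4\gamma^2/\lambda+Cs_0\lambda/\phi^2.
\]
\end{proposition}

\begin{proof}
Put $u=\hat f^L-g^*$. Comparing $\hat f^L$ with $g^*$ in \eqref{lasso} gives
\[
\|u\|_n^2\le2\langle\epsilon+f-g^*,u\rangle_n+2\lambda\big(\pen_n(g^*)-\pen_n(g^*+u)\big).
\]
The difference of penalties is at most $2\pen_n(u_{J_0})-\pen_n(u)$, and $2\langle f-g^*,u\rangle_n\le2\gamma^2+\|u\|_n^2/2$. Together with \eqref{noise}, this gives
\[
\|u\|_n^2+2\lambda\pen_n(u)\le4\gamma^2+8\lambda\pen_n(u_{J_0}).
\]
If $\lambda\pen_n(u)\le4\gamma^2$ we are done. Otherwise
\begin{equation}\label{cone}
\|u\|_n^2+\lambda\pen_n(u)\le8\lambda\pen_n(u_{J_0}),
\end{equation}
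and so $\pen(u)\le8\sqrt3\pen(u_{J_0})$ by \eqref{norms}. The Cauchy--Schwarz inequality, (B5) and \eqref{gram} now yield
\[
\pen(u)^2\le\frac{192s_0}{\phi^2}\|u\|^2\le\frac{192s_0}{\phi^2}\|u\|_n^2+\frac{48s_0\eta}{\phi^2}\pen(u)^2.
\]
The last coefficient is at most $1/2$ by \eqref{cond}, and $\|u\|_n^2\le16\lambda\pen(u)$ by \eqref{cone}. Hence $\pen_n(u)\le2\pen(u)\le Cs_0\lambda/\phi^2$.
\end{proof}

\subsection{The Gram matrix of the relaxed projection}
We come to the main step. It compares the norms of $\hat\Pi_{-1}g$ and $\Pi_{-1}g$, and it will give both (A1) and (A2).

\begin{proposition}\label{prop:key}
For every $k$,
\begin{equation}\label{kkt}
|\langle b_k-\hat h_k,u\rangle_n|\le\eta\pen_n(u),\qquad u\in\cP_{-1}.
\end{equation}
On $\cE_\eta$, every $g=\sum_k\alpha_kb_k$ satisfies
\begin{equation}\label{key}
\Big|\,\|\hat\Pi_{-1}g\|_n^2-\|\Pi_{-1}g\|^2\Big|\le\frac{CH\eta}{\sqrt{d_1}}\,\|\alpha\|_1^2.
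\end{equation}
\end{proposition}

\begin{proof}
Comparing $\hat h_k$ with $\hat h_k+xu$ in \eqref{nodewise} gives
\[
2x\langle b_k-\hat h_k,u\rangle_n\le x^2\|u\|_n^2+2\eta|x|\pen_n(u).
\]
Divide by $|x|$ and let $x\to0$ from either side to get \eqref{kkt}. Comparing $\hat h_k$ with $h_k$ instead, and using \eqref{score}, we find on $\cE_\eta$
\begin{align*}
2\eta\big(\pen_n(\hat h_k)-\pen_n(h_k)\big)&\le2\langle b_k-h_k,\hat h_k-h_k\rangle_n\\
&\le\eta\big(\pen_n(\hat h_k)+\pen_n(h_k)\big).
\end{align*}
So $\pen_n(\hat h_k)\le3\pen_n(h_k)$. The tuples $h=\sum_k\alpha_kh_k$ and $\hat h=\sum_k\alpha_k\hat h_k$ represent $\Pi_{-1}g$ and $\hat\Pi_{-1}g$, and by (H) they satisfy
\begin{equation}\label{l1}
\pen(h)+\pen_n(h)+\pen_n(\hat h)\le CH\|\alpha\|_1/\sqrt{d_1}.
\end{equation}
Since $\|h\|^2=\langle g,h\rangle$, expanding the right-hand side verifies the identity
\begin{equation}\label{identity}
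\|\hat h\|_n^2-\|h\|^2=\langle g-h,\hat h\rangle_n-\langle g-\hat h,h+\hat h\rangle_n+\big(\langle g,h\rangle_n-\langle g,h\rangle\big).
\end{equation}
Apply \eqref{score} to the first term, \eqref{kkt} to the second, and \eqref{gram} with $\|g\|\le C\|\alpha\|_1$ to the third. In absolute value, each is at most $C\eta\|\alpha\|_1$ times the left-hand side of \eqref{l1}. This proves \eqref{key}.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:H}}\label{sec:end}
Fix a design in $\cE_\eta$. We first show that
\begin{equation}\label{local}
\|g\|_{n,\infty}\le C\sqrt{d_1}\,\max_k|\langle b_k,g\rangle_n|,\qquad g\in P_1.
\end{equation}
For a cell $Q$, the function $g1_Q\in P_1$ involves at most $t+1$ of the $b_k$. By \eqref{norms} and \eqref{coef},
\[
\tfrac34\|g1_Q\|^2\le\langle g1_Q,g\rangle_n\le C\|g1_Q\|\max_k|\langle b_k,g\rangle_n|.
\]
Applying \eqref{sup} to each $g1_Q$ gives \eqref{local}.

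\smallskip
\emph{Condition (A1).} In \eqref{key} we have $\|\alpha\|_1^2\le d_1\|\alpha\|_2^2\le Cd_1\|g\|_n^2$. Also $\|\Pi_{-1}g\|^2\le(\rho_0^2+\eta)\|g\|_n^2$ by (B2) and \eqref{norms}. Hence
\[
\|\hat\Pi_{-1}g\|_n^2\le\big(\rho_0^2+CH\sqrt{d_1}\,\eta\big)\|g\|_n^2.
\]
For $\rho_1=(1+\rho_0)/2$ we have $\rho_1^2-\rho_0^2\ge(1-\rho_0)/4$. So (A1) holds with this $\rho_1$ if $c$ in \eqref{cond} is small enough.

\smallskip
\emph{Condition (A2).} Take $g=b_k$ in \eqref{key}. By \eqref{smooth}, (H) and $\eta\le d_1^{-1/2}$,
\[
\|\hat h_k\|_n^2\le\langle b_k,h_k\rangle+CH\eta/\sqrt{d_1}\le CH/d_1.
\]
The definition of $A$ shows that $Ay\in V_1$ and $\langle b_k,Ay\rangle_n=\langle\hat h_k,y\rangle_n$. Thus \eqref{local} and the Cauchy--Schwarz inequality give (A2) with $\kappa=C\sqrt H$. In particular, $1+K\le C\sqrt H/(1-\rho_0)$.

\smallskip
\emph{The last two terms in Theorem \ref{thm:general}.} If $Q$ is the cell of $b_k$, then $1_Q\in P_1$, and \eqref{norms} and (B1) give
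\[
|\langle b_k,y\rangle_n|\le\|b_k\|_n\|1_Q\|_n\|y\|_{n,\infty}\le Cd_1^{-1/2}\|y\|_{n,\infty}.
\]
Further, $\langle b_k,(\hat\Pi_1-A)u\rangle_n=\langle b_k-\hat h_k,u\rangle_n$. Therefore \eqref{local} and \eqref{kkt} yield, for $y\in\R^n$ and $u\in\cP_{-1}$,
\begin{equation}\label{last}
\|\hat\Pi_1y\|_{n,\infty}\le C\|y\|_{n,\infty},\qquad \|(\hat\Pi_1-A)u\|_{n,\infty}\le C\sqrt{d_1}\,\eta\pen_n(u).
\end{equation}

\smallskip
Now apply Theorem \ref{thm:general}, conditionally on the design, with $g_1=g_1^*$, $g_{-1}=\sum_{j\ge2}g_j^*$ and $\delta=n^{-a}/2$. Then $\log(2n/\delta)\le4a\log n$. By (B3), $\|f_1-g_1\|_\infty\le\gamma$ and $\|f_{-1}-g_{-1}\|_\infty\le2\gamma$. On $\cE_\lambda$, inserting \eqref{last} and Proposition \ref{prop:lasso} gives the stated bound. The total exceptional probability is at most $\PP(\cE_\eta^c)+\delta+\PP(\cE_\lambda^c)\le2n^{-a}$.\qed

\subsection{Proof of Theorem \ref{thm:GMW}}\label{sec:deduce}
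Constants may now depend on $C_0$, $C_1$ and $C_\eta$ as well. Condition \eqref{growth} implies \eqref{weak}, and we use only the latter, with $c\le1$. Put $\tau=\sqrt{dL/n}$. By \eqref{weak}, $\sqrt{s_1}\,\tau/\psi\le1$ and $\sqrt{s_1d_1}\,\tau\le1$. The first of these gives $C_\eta\tau\le\eta\le2C_\eta\tau$.

To check (H), represent $\Pi_{J_k}b_k$ by a tuple $v$ supported on $J_k$. By the Cauchy--Schwarz inequality, the definition of $\psi$ and \eqref{smooth},
\[
\frac{\psi^2}{s_1}\pen(v)^2\le\|v\|^2=\langle b_k,v\rangle\le\frac{C}{\sqrt{d_1}}\pen(v).
\]
With $p$ from (B4), the tuple $h_k=v-p$ represents $\Pi_{-1}b_k$, and
\[
\sqrt{d_1}\pen(h_k)\le Cs_1/\psi^2+C_1\sqrt{s_1d_1}\,\tau\le Cs_1/\psi^2.
\]
So (H) holds with $H=Cs_1/\psi^2$, and \eqref{weak} with small enough $c$ implies \eqref{cond}. Since $2\sigma\sqrt{d/n}\le\lambda\le4\sigma\sqrt{(d+L)/n}$, the bound of Theorem \ref{thm:H} is at most
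\[
\frac{C\sqrt{s_1}}{(1-\rho_0)\psi}\bigg[\sigma\sqrt{\frac{a\log n}{n}}+\gamma+\frac{\sqrt{d_1L}}{\sigma}\gamma^2+\frac{\sigma s_0\sqrt{d_1d(d+L)L}}{n\phi^2}\bigg].
\]
This is at most $\Delta_n$, because $\gamma^2\le2C_0^2(d_1^{-2r_1}+s_0^2d_2^{-2r_2})$, $s_1\ge1$ and $\phi\le1$.\qed

\end{document}
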